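# Duality for higher and infinitary clans

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frey's duality matches Cauchy complete clans with locally finitely presentable categories carrying a suitably exact weak factorization system. We prove such a duality for clans in $(n,1)$-categories with arities below $\kappa$, for every $1\le n\le\infty$ and every regular cardinal $\kappa$. For finite $n$, exactness is a condition on groupoid objects. For $n=\infty$ it is a condition on Kan complexes, and we show that groupoids do not suffice. We also present the $\infty$-category of $\infty$-categories by an ordinary clan.

## 1 Introduction

Gabriel–Ulmer duality [GU71] recovers a small finite-limit category from its models in sets. Frey [Fre25, Theorem 6.19] refined it to a contravariant biequivalence
$$\mathsf{Clan}_{\mathsf{cc}}\;\overset{\mathsf{op}}{\simeq}\;\mathsf{ClanAlg},$$
which also contains the duality for algebraic theories of [ARV10]. A clan is a category with a class of display maps, which records the sort dependencies of a theory. On models, these dependencies appear as a weak factorization system (w.f.s.) whose right maps are called *full*. Frey characterizes the systems that arise by three axioms: density, cofibrant generation, and an exactness condition on equivalence relations with full projections.

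His theorem is restricted in two ways.

1. It concerns $1$-categories and models in sets. Yet clans with the same models in sets can have different models in spaces. These higher models are discussed informally in [Fre25, Section 8].
2. It is finitary. Infinitary clans, and their relation to infinitary generalized algebraic theories, are developed by Bardomiano Martínez and Henry [BH25].

In higher dimensions the two extreme cases are well understood. These are the theories in which all maps are display maps [HTT, §5.5.7], and the finite-product theories [HTT, §5.5.8]. Infinitary product theories of Malcev type are studied in [BP26]. We know of no duality for general clans in either the higher or the infinitary setting.

Theorem 5.8 removes both restrictions. For all $1\le n\le\infty$ and all regular $\kappa$ it gives a duality
$$\mathsf{Clan}^{n,\kappa}_{\mathsf{cc}}\;\overset{\mathsf{op}}{\simeq}\;\mathsf{ClanAlg}^{n,\kappa}.$$
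It assumes strong generation in place of density. The case $(n,\kappa)=(1,\omega)$ thus recovers Frey's theorem from a formally weaker hypothesis.

The main issue is the form of the exactness condition. By analogy with the Giraud axioms, one would like simply to replace equivalence relations by groupoid objects. This works for every finite $n$. **For $n=\infty$ it fails for every $\kappa$**, even with density assumed, and even if exactness is imposed on higher groupoids of every finite height (Theorem 6.2). The condition that works is that every full Kan complex is a full hypercover of its colimit. It is modelled on the hypercompleteness axioms of Lurie [SAG, Appendix A] and Stefanich [Ste23], with full maps in the role of effective epimorphisms.

Finally, [Fre25, Remark 8.1] considers it unlikely that univalent $\infty$-categories are the models in spaces of an ordinary clan. Theorem 5.12 constructs such a clan.

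### 1.1 Structure of the paper

Sections 2 and 3 define clans, their models, and the biadjunction between the two, following the plan of [Fre25]. Section 4 recovers a Cauchy complete clan from its models. Section 5 characterizes the categories of models, deduces the duality, and treats the example of $\infty$-categories. Section 6 gives the counterexample. Appendix A states the results we quote on lifting properties and simplicial spaces. Appendix B proves the form of the fat small object argument that we need.

### 1.2 Conventions

*Category* means $\infty$-category. An *$n$-category* is one whose mapping spaces are $(n-1)$-truncated. We write $\mathcal S_n$ for the category of $(n-1)$-truncated spaces, so that $\mathcal S_1=\mathsf{Set}$ and $\mathcal S_\infty=\mathcal S$. A map of spaces is *surjective* if it is surjective on $\pi_0$. Unless otherwise specified, we fix $1\le n\le\infty$ and an infinite regular cardinal $\kappa$.

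## 2 Clans

It is convenient to state the axioms in dual form. A chain indexed by an ordinal is *continuous* if its term at each limit ordinal is the colimit of the earlier terms.

**Definition 2.1.** An *$(n,\kappa)$-coclan* is an essentially small $n$-category $\mathcal C$ with an equivalence-invariant class of arrows, called *codisplay maps*, subject to the following axioms.

1. A codisplay map has a pushout along any arrow, and this pushout is a codisplay map.
2. The class contains the equivalences and is closed under composition.
3. There is an initial object $0$, and every $0\to A$ is a codisplay map.
4. For a limit ordinal $\lambda<\kappa$, every continuous chain $(A_\alpha)_{\alpha<\lambda}$ whose steps $A_\alpha\to A_{\alpha+1}$ are codisplay maps has a colimit $A_\lambda$, and $A_0\to A_\lambda$ is a codisplay map.

The colimits in (1), (3) and (4) are called *cellular*. An *$(n,\kappa)$-clan* is the opposite $\mathcal T=\mathcal C^{\mathsf{op}}$ of a coclan. A *morphism of clans* is a functor whose opposite preserves codisplay maps and cellular colimits.

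For $\kappa=\omega$ axiom (4) is vacuous, so $(1,\omega)$-clans are the clans of [Fre25]. For $n=1$ and general $\kappa$ compare [BH25]. An $(\infty,\omega)$-coclan is an unpointed Waldhausen $\infty$-category in the sense of [Bar16].

### 2.1 Models

**Definition 2.2.** A *model* of $\mathcal T=\mathcal C^{\mathsf{op}}$ is a functor $\mathcal C^{\mathsf{op}}\to\mathcal S_n$ that turns cellular colimits into limits. The models form a full subcategory $\mathcal T\text{-}\mathsf{Mod}_n$ of the presheaves on $\mathcal C$.

**Remarks 2.3.**

(a) Models are the local presheaves for a set of maps, so they form a presentable category [HTT, 5.5.4.15]. Cellular colimits are $\kappa$-small, so limits and $\kappa$-filtered colimits of models are computed pointwise.

(b) Representable presheaves are models. By the Yoneda lemma, the embedding $H:\mathcal C\to\mathcal T\text{-}\mathsf{Mod}_n$ is dense, takes $\kappa$-compact values, and preserves cellular colimits. In particular $\mathcal T\text{-}\mathsf{Mod}_n$ is $\kappa$-compactly generated. We often write $A$ for $HA$.

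(c) Every $(n,\kappa)$-clan is also an $(\infty,\kappa)$-clan, and $\mathcal T\text{-}\mathsf{Mod}_n$ consists of the $(n-1)$-truncated objects of $\mathcal T\text{-}\mathsf{Mod}_\infty$.

### 2.2 Extensions and full maps

**Definition 2.4.** A map of models $X\to Y$ is *full* if
$$X(B)\longrightarrow X(A)\times_{Y(A)}Y(B)$$
is surjective for every codisplay map $A\to B$. An *extension* is a map with the left lifting property against all full maps.

These two classes form the w.f.s. generated by the codisplay maps (Theorem A.1). For ordinary clans it goes back to Henry [Hen16]. Taking $A=0$ shows that full maps are pointwise surjective.

## 3 $(\mathsf E,\mathsf F)$-categories and the biadjunction

**Definition 3.1.** An *$(\mathsf E,\mathsf F)$-category* is a $\kappa$-compactly generated $n$-category $\mathcal L$ with a w.f.s. $(\mathsf E,\mathsf F)$. The maps in $\mathsf E$ are again called *extensions*, and those in $\mathsf F$ *full maps*. *Morphisms* are the functors preserving limits, $\kappa$-filtered colimits and full maps.

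An object $X$ is a *$0$-extension* if $0\to X$ is an extension. We write $\mathfrak C(\mathcal L)\subseteq\mathcal L$ for the full subcategory of $\kappa$-compact $0$-extensions.

Clans and $(\mathsf E,\mathsf F)$-categories form $(\infty,2)$-categories $\mathsf{Clan}^{n,\kappa}$ and $\mathsf{EFCat}^{n,\kappa}$. Concretely, they are enriched in quasi-categories, and each hom-object is a full subcategory of a functor category.

**Lemma 3.2.** With the extensions as codisplay maps, $\mathfrak C(\mathcal L)$ is an $(n,\kappa)$-coclan. Its inclusion into $\mathcal L$ preserves cellular colimits.

*Proof.* The $\kappa$-compact objects form an essentially small subcategory closed under $\kappa$-small colimits. Extensions are closed under pushouts and transfinite composition. So the required colimits can be formed in $\mathcal L$, and they lie in $\mathfrak C(\mathcal L)$. For chains one argues by induction on the length, which also shows that a chain as in Definition 2.1(4) remains continuous in $\mathcal L$. ∎

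The next statement extends [Fre25, Proposition 4.6].

**Proposition 3.3.** Let $\mathcal T=\mathcal C^{\mathsf{op}}$ be a clan and $\mathcal L$ an $(\mathsf E,\mathsf F)$-category. Sending $K:\mathcal C\to\mathfrak C(\mathcal L)$ to its nerve $X\mapsto\mathcal L(K-,X)$ is an equivalence
$$\mathsf{Clan}^{n,\kappa}\bigl(\mathcal T,\mathfrak C(\mathcal L)^{\mathsf{op}}\bigr)\;\simeq\;\mathsf{EFCat}^{n,\kappa}\bigl(\mathcal L,\mathcal T\text{-}\mathsf{Mod}_n\bigr).$$

*Proof.* By [HTT, 5.5.2.7], a functor $\mathcal L\to\mathcal S_n$ preserves limits and $\kappa$-filtered colimits exactly when it is corepresented by a $\kappa$-compact object. Hence taking nerves gives a contravariant equivalence between functors $K:\mathcal C\to\mathcal L$ with $\kappa$-compact values and functors $\mathcal L\to\operatorname{Fun}(\mathcal T,\mathcal S_n)$ that preserve limits and $\kappa$-filtered colimits.

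The nerve of $K$ lands in models if and only if $K$ preserves cellular colimits. In that case it preserves full maps if and only if $K$ sends codisplay maps to extensions. These two conditions force $K$ to land in $\mathfrak C(\mathcal L)$. By Lemma 3.2 they say precisely that $K^{\mathsf{op}}$ is a morphism of clans. ∎

## 4 Cauchy complete clans

**Definition 4.1.** A coclan, or its opposite clan, is *Cauchy complete* if it is idempotent complete and its codisplay maps are closed under retracts.

Every $\mathfrak C(\mathcal L)$ is Cauchy complete, because $\kappa$-compact objects and extensions are closed under retracts. For the converse we use the following factorization, which is proved in Appendix B.

**Proposition 4.2.** Let $A\in\mathcal C$ and let $f:A\to X$ be a map of models. There are a $\kappa$-directed poset $P$ with least element $\bot$ and a diagram $D$ of representable models over $X$, indexed by $P$, such that

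1. $D_\bot\to X$ is $f$;
2. every $D_\bot\to D_p$ is a codisplay map;
3. $\operatorname{colim}D\to X$ is full.

**Corollary 4.3.** Every $0$-extension in $\mathcal T\text{-}\mathsf{Mod}_n$ is a retract of a $\kappa$-filtered colimit of representables.

*Proof.* Apply the proposition to $0\to X$. A full map onto a $0$-extension has a section. ∎

**Theorem 4.4.** If $\mathcal T=\mathcal C^{\mathsf{op}}$ is Cauchy complete, then $H:\mathcal C\to\mathfrak C(\mathcal T\text{-}\mathsf{Mod}_n)$ is an equivalence of coclans.

*Proof.* By Corollary 4.3, a $\kappa$-compact $0$-extension is a retract of a single representable. It is therefore representable, and $H$ is an equivalence of categories.

Let $e:A\to B$ be an extension between representables, and apply Proposition 4.2 to $e$. The full map $\operatorname{colim}D\to B$ has a section under $A$. Mapping spaces out of $B$ in the coslice under $A$ are fibers of $\operatorname{Map}(B,-)\to\operatorname{Map}(A,-)$, so $B$ is $\kappa$-compact in that coslice. The section thus factors, under $A$, through some $D_p$. This exhibits $e$ as a retract of the codisplay map $A\to D_p$, so $e$ is a codisplay map. ∎

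## 5 Clan-algebraic categories

Let $X$ be a simplicial object of an $(\mathsf E,\mathsf F)$-category. We write $|X|$ for its colimit, and $X(K)$ for its limit weighted by a finite simplicial set $K$, so that $X(\Delta^k)=X_k$. An augmentation $X\to Q$ has *matching maps*
$$\mu_k:X_k\longrightarrow M_k:=X(\partial\Delta^k)\times_{Q^{\partial\Delta^k}}Q\qquad(k\ge0).$$
Thus $M_k$ is the limit weighted by $\partial\Delta^k$ in the slice over $Q$, and $M_0=Q$.

**Definition 5.1.**

1. $X$ is a *full Kan complex* if all horn maps $X_k\to X(\Lambda^k_i)$, for $k\ge1$ and $0\le i\le k$, are full.
2. $X\to Q$ is a *full hypercover* if all $\mu_k$ are full.
3. A groupoid object $X$ is *full* if $d_0,d_1:X_1\to X_0$ are full. As in [HTT, §6.4.3], it is *$n$-efficient* if $X_1\to X_0\times X_0$ is $(n-2)$-truncated. For $n=\infty$ efficiency is no condition.

The horn maps of a groupoid object are invertible for $k\ge2$ [HTT, 6.1.2.6], so full groupoids are full Kan complexes. In a $1$-category, the $1$-efficient groupoids are the equivalence relations.

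**Definition 5.2.** Consider the following conditions on an $(\mathsf E,\mathsf F)$-category $\mathcal L$.

- **(G)** The functors $\mathcal L(A,-)$, for $A\in\mathfrak C(\mathcal L)$, jointly detect equivalences.
- **(CG)** A map is full if it has the right lifting property against all extensions in $\mathfrak C(\mathcal L)$.
- **(FQ)** For every full $n$-efficient groupoid $X$, the map $X_0\to|X|$ is full and has Čech nerve $X$.
- **(FK)** For every full Kan complex $X$, the augmentation $X\to|X|$ is a full hypercover.

We call $\mathcal L$ *clan-algebraic* if it satisfies (G) and (CG), together with (FQ) when $n<\infty$ and (FK) when $n=\infty$.

**Lemma 5.3.** In any $(\mathsf E,\mathsf F)$-category:

1. every full hypercover is a full Kan complex;
2. every object $Q$ has a full hypercover by $0$-extensions.

*Proof.* (1) Horns are weakly contractible, so $X(\Lambda^k_i)$ can equally be computed in the slice over $Q$. Since $\partial\Delta^k=\Lambda^k_i\cup_{\partial\Delta^{k-1}}\Delta^{k-1}$, the horn map factors as
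$$X_k\xrightarrow{\ \mu_k\ }M_k\xrightarrow{\ \nu_k\ }X(\Lambda^k_i),\tag{5.1}$$
where $\nu_k$ is the pullback of $\mu_{k-1}$ along $X(\Lambda^k_i)\to M_{k-1}$. Both factors are full.

(2) We build $X$ degree by degree in the slice over $Q$. By [HTT, A.2.9.14], extending it to degree $k$ amounts to factoring the map $L_k\to M_k$ out of the latching object. Choose an extension $L_k\to X_k$ followed by a full map.

The object $L_k$ is the colimit of the $X_j$ over the finite poset of non-identity surjections $[k]\to[j]$. The latching maps of this diagram are the extensions $L_j\to X_j$. By Lemma B.1, $L_k$ is a $0$-extension, and hence so is $X_k$. ∎

For a simplicial model $X$ and $A\in\mathcal C$, let $X[A]$ be the simplicial space $k\mapsto X_k(A)$. We regard spaces as constant simplicial spaces.

**Lemma 5.4.** Let $X$ be a simplicial object of $\mathcal T\text{-}\mathsf{Mod}_\infty$.

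1. $X$ is a full Kan complex if and only if $X[B]\to X[A]$ is a Kan fibration for every codisplay map $A\to B$.
2. An augmentation $X\to Q$ is a full hypercover if and only if
$$X[B]\longrightarrow X[A]\times_{Q(A)}Q(B)\tag{5.2}$$
is a trivial fibration for every codisplay map $A\to B$.
3. Full hypercovers are colimit diagrams.

*Proof.* In (1), both conditions ask that $X_k(B)$ surject onto the same pullback. In (2), both ask that $X_k(B)$ surject onto the limit of the same punctured cube, whose three directions are given by $\partial\Delta^k\subset\Delta^k$, by $A\to B$, and by $X\to Q$. For (3), take $A=0$ in (5.2). Theorem A.2(1) then gives $|X[B]|\simeq Q(B)$ for all $B$. ∎

**Theorem 5.5.** For every $(n,\kappa)$-clan $\mathcal T$, the category $\mathcal T\text{-}\mathsf{Mod}_n$ is clan-algebraic. It satisfies (FQ) also when $n=\infty$.

*Proof.* Representables are $\kappa$-compact $0$-extensions, and codisplay maps are extensions between them. This gives (G) and (CG).

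We next prove (FK) for $\mathcal T\text{-}\mathsf{Mod}_\infty$. Let $X$ be a full Kan complex, and let $Q$ be the presheaf $Q(A)=|X[A]|$. By Lemma 5.4 it suffices to show that the maps (5.2) are trivial fibrations and that $Q$ is a model.

A map of constant simplicial spaces has invertible relative horn maps. The same is therefore true of the projection $X[A]\times_{Q(A)}Q(B)\to X[A]$. Hence (5.2) has the same relative horn maps as $X[B]\to X[A]$, and it is a Kan fibration. Colimits of spaces are universal, so both sides of (5.2) have realization $Q(B)$. By Theorem A.2(1), (5.2) is a trivial fibration.

Clearly $Q(0)$ is contractible. By Theorem A.2(2), $Q$ sends cellular pushouts to pullbacks.

Let $A_\lambda=\operatorname{colim}_{\alpha<\lambda}A_\alpha$ be a cellular colimit of a chain. By induction on $\lambda$, both towers $X[A_\alpha]$ and $Q(A_\alpha)$ are continuous below $\lambda$. The map between them is a trivial fibration at $\alpha=0$, and its comparison maps at successor steps are the trivial fibrations (5.2). The induced map
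$$X[A_\lambda]=\lim_{\alpha<\lambda}X[A_\alpha]\longrightarrow\lim_{\alpha<\lambda}Q(A_\alpha)$$
is thus the composite of a continuous tower of pullbacks of trivial fibrations, so it is a trivial fibration. Taking realizations gives $Q(A_\lambda)\simeq\lim_{\alpha<\lambda} Q(A_\alpha)$. This proves (FK).

Finally let $X$ be a full $n$-efficient groupoid in $\mathcal T\text{-}\mathsf{Mod}_n$. By what we have just proved, its pointwise realization $Q$ lies in $\mathcal T\text{-}\mathsf{Mod}_\infty$, and $X_0\to Q$ is full. Groupoids in spaces are effective, so $X$ is the Čech nerve of this map. The diagonal of $Q$ pulls back along the pointwise surjection $X_0\times X_0\to Q\times Q$ to an $(n-2)$-truncated map. Therefore $Q$ is $(n-1)$-truncated, and (FQ) follows. ∎

For the converse we need an elementary fact about totalizations.

**Lemma 5.6.** Let $k\ge-1$. If $F^\bullet$ is a cosimplicial space with $k$-truncated terms, then $\operatorname{Tot}F^\bullet\to F^0$ is $(k-1)$-truncated.

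*Proof.* Let $k=-1$. Either $F^0$ is empty, or all $F^j$ are contractible. In both cases the map is invertible. Let $k\ge0$. Each path space of $\operatorname{Tot}F^\bullet$ is a totalization of path spaces of the $F^j$. By induction, the map is $(k-2)$-truncated on path spaces. ∎

**Theorem 5.7.** Let $\mathcal L$ be clan-algebraic and put $\mathcal M=\mathfrak C(\mathcal L)^{\mathsf{op}}\text{-}\mathsf{Mod}_n$. The nerve $N:\mathcal L\to\mathcal M$ of the inclusion $\mathfrak C(\mathcal L)\subseteq\mathcal L$ is an equivalence of $(\mathsf E,\mathsf F)$-categories.

*Proof.* The functor $N$ preserves limits and $\kappa$-filtered colimits, and it has a left adjoint $R$. It is conservative by (G). It preserves and reflects full maps by (CG). So it suffices to show that $N$ is an equivalence of categories.

The unit $\eta:\mathrm{id}\to NR$ is invertible on representables. By Corollary 4.3, it is invertible on all $0$-extensions of $\mathcal M$.

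**The case $n=\infty$.** Given $Q\in\mathcal M$, choose a full hypercover $X\to Q$ by $0$-extensions. It is a colimit diagram, so $RQ=|RX|$. Since $NRX\simeq X$ is a full Kan complex, so is $RX$. By (FK), $RX\to RQ$ is a full hypercover. Then $NRX\to NRQ$ is a full hypercover in $\mathcal M$, hence a colimit diagram.

It follows that $\eta_Q$ is the colimit of the equivalences $\eta_{X_k}$. An adjunction with invertible unit and conservative right adjoint is an equivalence.

**The case $n<\infty$.** We proceed in three steps.

*Step 1: quotients.* Let $X$ be a groupoid in $\mathcal L$ such that $NX$ is the Čech nerve of a full map $NX_0\to Q$ in $\mathcal M$. Then $NX$ is full and $n$-efficient. So is $X$, because $N$ reflects full maps and, being conservative and left exact, reflects truncatedness.

By (FQ), $NX_0\to N|X|$ is a pointwise surjection with Čech nerve $NX$. Thus $N|X|$ and $Q$ are both the pointwise colimit of $NX$, and
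$$N|X|\simeq Q.\tag{5.3}$$
Apply this to the Čech nerve $Y_\bullet$ of a full map $Y_0\to Y$ in $\mathcal L$. By conservativity $Y=|Y_\bullet|$, and $N$ preserves this colimit.

*Step 2: $N$ is fully faithful.* Fix $Y'\in\mathcal L$ and consider the maps
$$\varphi_Y:\mathcal L(Y,Y')\to\mathcal M(NY,NY').$$
They are all $(n-1)$-truncated. Suppose they are all $k$-truncated, for some $k\ge-1$.

Given $Y$, choose a full map $P\to NY$ from a $0$-extension. Since $\eta_P$ is invertible, the transpose $Y_0:=RP\to Y$ is full and $\varphi_{Y_0}$ is invertible. Let $Y_\bullet$ be the Čech nerve of this transpose. Step 1 gives $\varphi_Y=\operatorname{Tot}\varphi_{Y_\bullet}$. So each fiber of $\varphi_Y$ is a totalization of $k$-truncated spaces whose zeroth term is contractible. By Lemma 5.6, $\varphi_Y$ is $(k-1)$-truncated.

After finitely many repetitions, all $\varphi_Y$ are $(-2)$-truncated, that is, invertible.

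*Step 3: $N$ is essentially surjective.* Identify $\mathcal L$ with its essential image in $\mathcal M$. It is closed under limits and contains the $0$-extensions. We show by induction on $k\ge-2$ that a model $Q$ lies in $\mathcal L$ whenever it has a $k$-truncated map to some $Z\in\mathcal L$. The case $k=-2$ is trivial.

For $k\ge -1$, choose a full map $X_0\to Q$ from a $0$-extension. The map
$$X_0\times_QX_0\longrightarrow X_0\times_ZX_0$$
is a pullback of the diagonal $Q\to Q\times_ZQ$, so it is $(k-1)$-truncated. Its target lies in $\mathcal L$, and by induction so does its source. Hence the whole Čech nerve of $X_0\to Q$ lies in $\mathcal L$, and (5.3) gives $Q\in\mathcal L$.

Taking $Z=1$ and $k=n-1$ finishes the proof. ∎

The two reconstruction theorems combine to give the duality.

**Theorem 5.8.** For every $1\le n\le\infty$ and every infinite regular cardinal $\kappa$, the assignment $\mathcal T\mapsto\mathcal T\text{-}\mathsf{Mod}_n$ is an equivalence of $(\infty,2)$-categories
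$$\bigl(\mathsf{Clan}^{n,\kappa}_{\mathsf{cc}}\bigr)^{\mathsf{op}}\;\xrightarrow{\ \simeq\ }\;\mathsf{ClanAlg}^{n,\kappa}$$
from Cauchy complete $(n,\kappa)$-clans to clan-algebraic categories. Here $\mathsf{op}$ reverses $1$-cells. The inverse sends $\mathcal L$ to $\mathfrak C(\mathcal L)^{\mathsf{op}}$.

*Proof.* Precomposition with a clan morphism preserves models, limits, $\kappa$-filtered colimits and full maps. So the assignment is an enriched functor. It lands in clan-algebraic categories by Theorem 5.5, and it is essentially surjective by Theorem 5.7. On hom-categories it is the composite
$$\mathsf{Clan}(\mathcal T',\mathcal T)\to\mathsf{Clan}\bigl(\mathcal T',\mathfrak C(\mathcal T\text{-}\mathsf{Mod}_n)^{\mathsf{op}}\bigr)\to\mathsf{EFCat}(\mathcal T\text{-}\mathsf{Mod}_n,\mathcal T'\text{-}\mathsf{Mod}_n).$$
These two functors are equivalences by Theorem 4.4 and Proposition 3.3. ∎

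**Remark 5.9.** Suppose that $n=\infty$, that $\mathfrak C(\mathcal L)$ is dense, and that (CG) and (FQ) hold. Steps 1 and 3 still show that $\mathcal L$ contains all truncated models. So groupoids do suffice when every model is a limit of truncated ones, as happens for finite-product theories. Section 6 shows that they do not suffice in general.

### 5.1 A clan-algebraic weak factorization system on $\mathsf{Cat}_\infty$

Take $\kappa=\omega$ and consider the functors
$$\varnothing\to[0],\qquad\{0\}\hookrightarrow[1],\qquad[1]\to[0].\tag{5.4}$$
Pushing out along them in $\mathsf{Cat}_\infty$ respectively adds an object, adds an arrow with a new target, and inverts an arrow.

Let $\mathcal C\subseteq\mathsf{Cat}_\infty$ be the full subcategory of objects built from $\varnothing$ by finitely many such pushouts. Take the finite composites of such pushouts as codisplay maps. Then $\mathcal C$ is an $(\infty,\omega)$-coclan whose cellular colimits are computed in $\mathsf{Cat}_\infty$. We will show that it is in fact a $1$-category.

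A *forest* is a finite poset in which the elements below any given element form a chain. Its *edges* are the covering relations. A $1$-category is *gaunt* if its only automorphisms are identities. All localizations below are taken in $\mathsf{Cat}_\infty$.

**Lemma 5.10.** For every forest $T$ and every set $W$ of its arrows, $T[W^{-1}]$ is a $1$-category.

*Proof.* We may assume that $W$ contains the identities and has the 2-out-of-6 property, and hence the 2-out-of-3 property. Call an edge *free* if no non-identity arrow of $W$ ends at its target. We prove by induction on $|T|$ that $\mathcal D=T[W^{-1}]$ is a $1$-category in which all free edges are monomorphisms.

Remove a maximal element $y$, and let $\mathcal D'$ be the localization of the remaining forest at the remaining arrows of $W$. If $y$ is also minimal, then $\mathcal D=\mathcal D'\sqcup[0]$ and we are done. Otherwise let $p\to y$ be the edge into $y$.

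*Suppose this edge is free.* A functor $\mathcal D\to\mathcal S$ is then a functor $F$ on $\mathcal D'$ together with a map $F(p)\to F(y)$. The functor corepresented by $x\in\mathcal D'$ is $\mathcal D'(x,-)$ together with the identity of $\mathcal D'(x,p)$. The functor corepresented by $y$ is the empty functor together with $\varnothing\to *$. Both claims follow from this description.

*Suppose instead that $W$ contains an arrow $a\to y$ with $a\le p$.* We first show, by induction on $c$, that $a\to c$ is monic in $\mathcal D'$ for all $a\le c\le p$. This is clear if $c=a$, and it follows by induction if the edge into $c$ is free. Otherwise $W$ contains some $b\to c$ with $b<c$. If $b\ge a$, then $a\to c$ is the monomorphism $a\to b$ followed by an isomorphism. If $b<a$, then 2-out-of-6 for $b\to a\to c\to y$ puts $a\to c$ in $W$. In particular $s:a\to p$ is monic in $\mathcal D'$.

By 2-out-of-3, inverting $a\to y$ also inverts the other arrows of $W$ into $y$. So a functor $\mathcal D\to\mathcal S$ is a functor $F$ on $\mathcal D'$ together with a map $\rho_F:F(p)\to F(a)$ and a homotopy $\rho_F\circ F(s)\simeq\mathrm{id}$.

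Fix $x\in\mathcal D'$. Define set-valued functors on $\mathcal D'$ by
$$G_0=\mathcal D'(x,-),\qquad G_{j+1}=B_j\times\mathcal D'(a,-),$$
where $B_j\subseteq G_j(p)$ is the complement of the image of the injection $G_j(s)$. Put $G=\coprod_jG_j$. Let $\rho_G$ be the retraction of $G(s)$ that sends $\beta\in B_j$ to $(\beta,\mathrm{id}_a)$.

A map $(G,\rho_G)\to(F,\rho_F)$ consists of a transformation $g:G\to F$ and, for each $\beta\in\coprod_j B_j$, a path $g(\beta,\mathrm{id}_a)\simeq\rho_Fg(\beta)$. Indeed, on the image of $G(s)$ the compatibility with the retractions is a contractible choice. Given $g|G_j$, the Yoneda lemma shows that $g|G_{j+1}$, together with the paths for $\beta\in B_j$, is again a contractible choice. So the space of maps is $\operatorname{Map}(G_0,F)=F(x)$.

Thus $(G,\rho_G)$ is the functor $\mathcal D(x,-)$. It is set-valued, and every object of $\mathcal D$ is equivalent to some $x\in\mathcal D'$, so $\mathcal D$ is a $1$-category. Since $G$ is a coproduct of corepresentables, monomorphisms of $\mathcal D'$ remain monic in $\mathcal D$. ∎

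**Lemma 5.11.** Every object of $\mathcal C$ has the form $T[W^{-1}]$ for a forest $T$, and is gaunt.

*Proof.* Write $i_{ax}$ for the image in $T[W^{-1}]$ of a relation $a\le x$. We claim that every arrow $w:x\to z$ can be written as
$$w=i_{az}\,u,\qquad\text{where } a\le x,\quad a\le z,\quad u:x\to a,\quad u\,i_{ax}=\mathrm{id}_a.\tag{5.5}$$
This holds for arrows of $T$ and for inverses of arrows of $W$, so it suffices to check composites. Let $w=i_{az}u$ and $w'=i_{a'z'}u':z\to z'$ be of this form. The elements $a,a'$ lie below $z$, so they are comparable. If $a\le a'$, then $w'w=i_{az'}u$. If $a'\le a$, then $w'w=i_{a'z'}(u'w)$ and $(u'w)\,i_{a'x}=\mathrm{id}$. This proves the claim.

By (5.5) every endomorphism is idempotent, so $T[W^{-1}]$ is gaunt.

If a functor inverts $w$, it makes $u$ both split monic and split epic. It therefore inverts $u$, $i_{ax}$ and $i_{az}$. Conversely, inverting $i_{ax}$ and $i_{az}$ inverts $w$. So inverting an arbitrary arrow of $T[W^{-1}]$ amounts to enlarging $W$. The other two kinds of pushout add a root or a leaf to $T$. Induction on the number of pushouts finishes the proof. ∎

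**Theorem 5.12.** The clan $\mathcal T=\mathcal C^{\mathsf{op}}$ is an ordinary clan, and $\mathcal T\text{-}\mathsf{Mod}_\infty\simeq\mathsf{Cat}_\infty$.

*Proof.* The space of functors into a gaunt $1$-category is discrete. So $\mathcal C$ is a $1$-category by Lemmas 5.10 and 5.11.

Identify $\mathsf{Cat}_\infty$ with the category of complete Segal spaces [JT07]. We have $\Delta\subseteq\mathcal C$, and the following pushouts are cellular:
$$[k]=[k-1]\sqcup_{[0]}[1],\qquad[0]=[3]\sqcup_{[1]\sqcup[1]}([0]\sqcup[0]).$$
The second collapses the arrows $0\to2$ and $1\to3$. These pushouts express the Segal and completeness conditions [Rez10, §10]. Restriction to $\Delta$ is therefore a functor $U:\mathcal T\text{-}\mathsf{Mod}_\infty\to\mathsf{Cat}_\infty$.

Let $N$ be the nerve of $\mathcal C\subseteq\mathsf{Cat}_\infty$. Then $UN\simeq\mathrm{id}$. Applying $U$ to mapping spaces gives maps
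$$X(A)=\operatorname{Map}(NA,X)\longrightarrow\operatorname{Map}(A,UX),$$
which form a natural map of models $X\to NUX$. It is invertible at $\varnothing$, $[0]$ and $[1]$. Both models turn pushouts along the maps (5.4) into pullbacks, so it is invertible at every $A\in\mathcal C$. ∎

The full maps of this presentation are the essentially surjective conservative functors that lift arrows with prescribed source. By Remark 2.3(c), the models of $\mathcal T$ in sets are the gaunt categories.

## 6 A counterexample

In this section $n=\infty$ and $\kappa$ is arbitrary. A full Kan complex has *finite height* if there is an $m$ such that its horn maps are invertible in all degrees $k>m$. Full groupoids have finite height.

Our counterexample comes from a model that is its own fourfold suspension. We use the following theorem of Adams [Ada66, Theorem 1.7]: there are a mod $3$ Moore space $V$ and a map $v:V\wedge S^4\to V$ that induces an isomorphism in complex $K$-theory. Since $V$ is finite, duality shows that $v\wedge KU$ is invertible. The use of such maps to produce phenomena invisible to truncated spaces goes back to Kahn [Kah65].

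**Proposition 6.1.** There is a $(1,\kappa)$-clan $\mathcal T$ such that $\mathcal M=\mathcal T\text{-}\mathsf{Mod}_\infty$ is pointed and contains a nonzero $\kappa$-compact object $Z$ with $\Sigma^4Z\simeq Z$.

*Proof.* *The clan.* Consider the category of $S$-modules of [EKMM97, VII.4]. It is a pointed topological model category presenting the category $\mathsf{Sp}$ of spectra, and all its objects are fibrant. Write $cA=A\wedge I$ and $\sigma A=cA/A$ for the point-set cone and suspension. Choose a cofibrant object $K$ representing $KU$.

Take the objects $0$, $\sigma^jK$ and $c\sigma^jK$ for $j\ge0$. Close this set under pushouts along cofibrations, and under colimits of continuous chains of cofibrations of length $<\kappa$. After $\kappa$ rounds we obtain a small full subcategory $\mathcal C$ of cofibrant objects. It is a $(1,\kappa)$-coclan with the cofibrations as codisplay maps. No weak equivalences are inverted in $\mathcal C$.

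Put $\mathcal T=\mathcal C^{\mathsf{op}}$. The model $H0$ is both initial and terminal. So $\mathcal M$ is pointed, and it is tensored over pointed spaces. The cellular colimits of $\mathcal C$ are homotopy colimits. Hence the nerve of the canonical functor $\mathcal C\to\mathsf{Sp}$ lands in $\mathcal M$. Its left adjoint $F:\mathcal M\to\mathsf{Sp}$ sends $HA$ to the spectrum represented by $A$.

*Two maps in opposite directions.* For $A=\sigma^jK$, the sequence $HA\to HcA\to H\sigma A$ is a cofiber sequence in $\mathcal M$. Its connecting map $H\sigma A\to\Sigma HA$ is inverted by $F$, because $cA$ is contractible.

By Bott periodicity, and because $K$ is cofibrant and $\sigma^4K$ is fibrant, $\mathcal C$ contains a weak equivalence $K\to\sigma^4K$. Put $P=HK$. Composing this weak equivalence with four connecting maps gives
$$t:P\to S^4\wedge P$$
with $F(t)$ invertible.

Replace $V$ and $v$ by their double suspensions, and define
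$$Y=V\wedge P,\qquad Y'=V\wedge S^4\wedge P\simeq\Sigma^4Y,$$
$$a=V\wedge t:Y\to Y',\qquad b=v\wedge P:Y'\to Y.$$
The map $F(ba)$ is an automorphism of $V\wedge KU$. Fix a homotopy group of this spectrum isomorphic to $\mathbb Z/3$. Then $F(ba)$ acts on it by $\pm1$. After composing $t$ with a reflection of $S^4$ if necessary, we may assume that it acts by $1$.

By the interchange law, $ab\simeq(v\wedge S^4\wedge P)\circ(V\wedge S^4\wedge t)$. The map $\Sigma^4(ba)$ is the same composite with the symmetry of $S^4\wedge S^4$ inserted in the middle. That symmetry has degree $1$, so
$$ab\simeq\Sigma^4(ba).\tag{6.1}$$

*The periodic object.* The two suspension coordinates of $V$ make $Y$ and $Y'$ abelian cogroups in the homotopy category of $\mathcal M$, and make $a$ and $b$ homomorphisms. Abelian cogroups form an additive category whose sum is the coproduct. In it we have the identities underlying Jacobson's lemma:
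$$\begin{pmatrix}1&b\\0&1\end{pmatrix}\begin{pmatrix}1-ba&0\\0&1\end{pmatrix}\begin{pmatrix}1&0\\a&1\end{pmatrix}=\begin{pmatrix}1&b\\a&1\end{pmatrix}=\begin{pmatrix}1&0\\a&1\end{pmatrix}\begin{pmatrix}1&0\\0&1-ab\end{pmatrix}\begin{pmatrix}1&b\\0&1\end{pmatrix}.$$
The outer factors are automorphisms of $Y\sqcup Y'$. So $1-ba$ and $1-ab$ have equivalent cofibers in $\mathcal M$. By (6.1),
$$Z:=\operatorname{cofib}(1-ba)\simeq\operatorname{cofib}(1-ab)\simeq\Sigma^4Z.$$

The object $Z$ is built from $P$ by finite colimits, so it is $\kappa$-compact. The map $1-F(ba)$ vanishes on a nonzero homotopy group, so its cofiber $F(Z)$ is nonzero. Hence $Z\ne0$. ∎

**Theorem 6.2.** For $n=\infty$ and every $\kappa$ there is an $(\mathsf E,\mathsf F)$-category $\mathcal L$ with the following properties.

1. $\mathfrak C(\mathcal L)$ is a $1$-category, it is dense in $\mathcal L$, and (CG) holds.
2. (FQ) holds, and (FK) holds for all full Kan complexes of finite height.
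3. (FK) fails. In particular $\mathcal L$, with its w.f.s., is not equivalent to $\mathcal T'\text{-}\mathsf{Mod}_\infty$ for any clan $\mathcal T'$ of any arity.

*Proof.* Take $\mathcal M$ and $Z$ as in Proposition 6.1, and put $\Phi=\operatorname{Map}(Z,-)$. This is a functor to pointed spaces with $\Phi\simeq\Omega^4\Phi$. Let
$$\mathcal L=\{X\in\mathcal M\mid\Phi X\simeq *\}.$$
This subcategory is reflective and closed under $\kappa$-filtered colimits. It does not contain $Z$, because $\mathrm{id}_Z$ is not null. By periodicity it contains all truncated objects.

The representables are $0$-truncated, and by Corollary 4.3 so are all $0$-extensions of $\mathcal M$. They therefore lie in $\mathcal L$, and $\mathcal L$ is $\kappa$-compactly generated. Give $\mathcal L$ the w.f.s. generated by the codisplay maps. A map of $\mathcal L$ is then full exactly when it is full in $\mathcal M$.

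(1) Condition (CG) holds by construction. For $X\in\mathfrak C(\mathcal L)$, the full map given by Proposition 4.2 for $0\to X$ lies in $\mathcal L$, so it splits. By compactness, $X$ is a retract of a representable. Thus $\mathfrak C(\mathcal L)$ consists of the retracts of representables, and it is a dense $1$-category.

(2) Let $X$ be a full Kan complex in $\mathcal L$ whose horn maps are invertible for $k>m$. Let $Q$ be its colimit in $\mathcal M$. Since $\mathcal M$ satisfies (FQ) and (FK) by Theorem 5.5, it suffices to show that $Q\in\mathcal L$.

We claim that the matching maps $\mu_k$ of the full hypercover $X\to Q$ are invertible for $k\ge m$. We argue pointwise. For $k>m$, the factorization (5.1) makes $\nu_k$ a retraction of $\mu_k$. So if $\mu_k$ is $j$-connective, then $\nu_k$ is $(j+1)$-connective. Moreover $\nu_k$ is the pullback of $\mu_{k-1}$ along $X(\Lambda^k_i)\to M_{k-1}$. This last map is surjective, because $X\to Q$ is pointwise a trivial fibration and $\partial\Delta^{k-1}\to\Lambda^k_i$ is a monomorphism. Hence $\mu_{k-1}$ is $(j+1)$-connective as well.

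All $\mu_k$ are surjective, that is, $0$-connective. By induction on $j$, the $\mu_k$ with $k\ge m$ are $j$-connective for every $j$. This proves the claim.

Now choose a positive multiple $k$ of $4$ with $k\ge m$. The functor $\Phi$ preserves limits and sends every $X_j$ to a point. Therefore
$$*\simeq\Phi X_k\simeq\Phi M_k\simeq *\times_{(\Phi Q)^{\partial\Delta^k}}\Phi Q\simeq\Omega^k\Phi Q\simeq\Phi Q,$$
and $Q\in\mathcal L$.

(3) Choose a full hypercover $X\to Z$ by $0$-extensions of $\mathcal M$. Then $X$ is a full Kan complex in $\mathcal L$. If it were a full hypercover of some $Q\in\mathcal L$, Lemma 5.4(3) would give $Q\simeq Z$. This is impossible, since $Z\notin\mathcal L$. The last assertion follows from Theorem 5.5. ∎

## Appendix A. Weak factorization systems and simplicial spaces

A map $A\to B$ has the *left lifting property* against $X\to Y$ if
$$\operatorname{Map}(B,X)\to\operatorname{Map}(A,X)\times_{\operatorname{Map}(A,Y)}\operatorname{Map}(B,Y)$$
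is surjective. A *w.f.s.* is a pair of classes that determine each other through this relation, and such that every map factors as a left map followed by a right map. Left classes are closed under pushouts, transfinite composition and retracts. Right classes have the dual closure properties.

**Theorem A.1** (small object argument; [DAGX, Proposition 1.4.7]). Let $I$ be a set of maps in a presentable category. The maps with the right lifting property against $I$ form the right class of a w.f.s.

A map in the category $\operatorname{Fun}(\Delta^{\mathsf{op}},\mathcal S)$ of simplicial spaces is a *Kan fibration* if it has the right lifting property against all horn inclusions. It is a *trivial fibration* if it has the right lifting property against all boundary inclusions. The following statements are part of Mazel-Gee's proper Kan–Quillen model structure [MG14]; see also [SAG, §A.5].

**Theorem A.2.**

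1. A map of simplicial spaces is a trivial fibration if and only if it is a Kan fibration and its realization is an equivalence.
2. Realization preserves pullbacks along Kan fibrations.

## Appendix B. The fat small object argument for higher clans

Indexing cell attachments by a directed poset is an idea of Lurie [HTT, §A.1.5]. It was developed in [MRV14] and applied to ordinary clans in [Fre25, Appendix C]. We give a version that works for all $n$ and $\kappa$.

A *sieve* in a poset is a downward closed subset. For a diagram $D$ on a poset $P$ and a sieve $S\subseteq P$, write $D(S)=\operatorname{colim}D|_S$. The *latching map* at $p$ is $D(P_{<p})\to D_p$.

**Lemma B.1.** Let $P$ be a well-founded poset and $D$ a diagram on $P$ in a cocomplete category. For sieves $S\subseteq S'$, the map $D(S)\to D(S')$ is a transfinite composite of pushouts of latching maps, one for each $p\in S'\setminus S$.

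*Proof.* Well-order $S'\setminus S$ compatibly with its partial order, and add its elements to $S$ one at a time. Every stage is a sieve. When $p$ is added to a sieve $U$, the nerve of $U\cup\{p\}$ is the union of the nerves of $U$ and $P_{\le p}$. These intersect in the nerve of $P_{<p}$. At limit stages, the nerve is the union of the earlier nerves. The colimit of $D$ decomposes accordingly [HTT, 4.4.2.2 and 4.2.3.10]. ∎

*Proof of Proposition 4.2.* Write $\mathcal M=\mathcal T\text{-}\mathsf{Mod}_n$. Call a diagram $D:P\to\mathcal M_{/X}$ a *complex* if

- $P$ is a well-founded poset with a least element $\bot$, and all $P_{\le p}$ are $\kappa$-small;
- $D_\bot$ is $f:A\to X$;
- the latching map at each $p\ne\bot$ is a codisplay map between representables.

Let $S$ be a nonempty $\kappa$-small sieve in a complex. Apply Lemma B.1 to $\{\bot\}\subseteq S$, and recall that $H$ preserves cellular colimits. It follows by induction that $D(S)$ is representable and that $A\to D(S)$ is a codisplay map. This applies in particular to $D_p=D(P_{\le p})$.

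We construct an increasing sequence of complexes on posets $P^\alpha$, for $\alpha\le\kappa$. Start with $P^0=\{\bot\}$, and take unions at limit stages. To form $P^{\alpha+1}$, consider each nonempty $\kappa$-small sieve $S\subseteq P^\alpha$ and each equivalence class of codisplay maps $D(S)\to B$ over $X$. For each such pair, add a new maximal element $p$ whose strict predecessors are the elements of $S$. Extend $D$ by the cocone corresponding to $D(S)\to B$. The nerve of $P^{\alpha+1}$ is obtained by gluing these cones to the nerve of $P^\alpha$, so no further coherence data are needed.

Put $P=P^\kappa$. By regularity, every $\kappa$-small subset of $P$ lies in a nonempty $\kappa$-small sieve $S$ of some $P^\alpha$ with $\alpha<\kappa$. The element added for the identity of $D(S)$ is an upper bound. So $P$ is $\kappa$-directed, and (1) and (2) hold.

For (3), consider a lifting problem of a codisplay map $I\to J$ against $\operatorname{colim}D\to X$, and regard it as a diagram over $X$. By compactness, $I\to\operatorname{colim}D$ factors over $X$ through some $D_p$. The map $D_p\to D_p\sqcup_IJ$ is a codisplay map over $X$ with domain $D(P_{\le p})$, so it was attached at a later stage. The composite $J\to D_p\sqcup_IJ\to\operatorname{colim}D$ solves the lifting problem. ∎

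## References

- [Ada66] J. F. Adams, *On the groups $J(X)$. IV*, Topology 5 (1966), 21–71.
- [ARV10] J. Adámek, J. Rosický, E. M. Vitale, *Algebraic Theories*, Cambridge University Press, 2010.
- [Bar16] C. Barwick, *On the algebraic $K$-theory of higher categories*, J. Topol. 9 (2016), 245–347.
- [BH25] C. Bardomiano Martínez, S. Henry, *Homotopy languages*, arXiv:2510.02607.
- [BP26] W. Balderrama, P. Pstrągowski, *Unstable synthetic deformations I: Malcev theories*, arXiv:2601.08802.
- [DAGX] J. Lurie, *Derived Algebraic Geometry X: Formal Moduli Problems*, 2011.
- [EKMM97] A. D. Elmendorf, I. Kriz, M. A. Mandell, J. P. May, *Rings, Modules, and Algebras in Stable Homotopy Theory*, American Mathematical Society, 1997.
- [Fre25] J. Frey, *Duality for clans: an extension of Gabriel–Ulmer duality*, J. Symb. Log., published online 2025; arXiv:2308.11967.
- [GU71] P. Gabriel, F. Ulmer, *Lokal präsentierbare Kategorien*, Lecture Notes in Math. 221, Springer, 1971.
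- [Hen16] S. Henry, *Algebraic models of homotopy types and the homotopy hypothesis*, arXiv:1609.04622.
- [HTT] J. Lurie, *Higher Topos Theory*, Princeton University Press, 2009.
- [JT07] A. Joyal, M. Tierney, *Quasi-categories vs Segal spaces*, Contemp. Math. 431 (2007), 277–326.
- [Kah65] D. S. Kahn, *An example in Čech cohomology*, Proc. Amer. Math. Soc. 16 (1965), 584.
- [MG14] A. Mazel-Gee, *Model $\infty$-categories I: some pleasant properties of the $\infty$-category of simplicial spaces*, arXiv:1412.8411.
- [MRV14] M. Makkai, J. Rosický, L. Vokřínek, *On a fat small object argument*, Adv. Math. 254 (2014), 49–68.
- [Rez10] C. Rezk, *A cartesian presentation of weak $n$-categories*, Geom. Topol. 14 (2010), 521–571.
- [SAG] J. Lurie, *Spectral Algebraic Geometry*, draft, 2018.
- [Ste23] G. Stefanich, *Derived $\infty$-categories as exact completions*, arXiv:2310.12925.
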